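\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\f}[1]{\mathtt{#1}}
\newcommand{\wand}{\mathbin{-\!\!*}}
\newcommand{\sept}{\mathbin{-\!\!\circledast}}
\newcommand{\pt}{\hookrightarrow}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ls}{\f{ls}}
\newcommand{\rp}{\f{reach}^{+}}
\newcommand{\emp}{\f{emp}}
\newcommand{\size}{\f{size}}
\newcommand{\alloc}{\f{alloc}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PS}{\textsc{PSpace}}

\title{Expressive Completeness of Quantifier-Free Separation Logic\\
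with Reachability Predicates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Demri, Lozes and Mansutti proved that quantifier-free separation logic with the
separating conjunction, the magic wand and the list segment predicate $\ls$ is
undecidable, already with four program variables. We show that two variables
suffice, and that one suffices with the strict reachability predicate $\rp$.
Both bounds are optimal. They follow from an expressive completeness theorem:
over any non-empty finite set of variables, and without auxiliary variables,
the quantifier-free logic with $\rp$ is as expressive as weak second-order
logic. The same holds with $\ls$ as soon as two variables have different
values. We also show that the logic with $\ls$ becomes \PS-complete when the
separating conjunction is removed, which answers a question of the same
authors.
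\end{abstract}

\section{Introduction}

Separation logic~\cite{Rey02} describes the memory of pointer programs with two
connectives. The separating conjunction $*$ splits the heap, and the magic wand
$\wand$ extends it. For heaps with one record field, three groups of results
locate the border of decidability when the magic wand is present.
\begin{itemize}
\item The quantifier-free logic $\SL(*,\wand)$ is \PS-complete~\cite{CYO01},
and it remains so with one quantified variable~\cite{DGLM17}.
\item With first-order quantification, the logic is as expressive as weak
second-order logic~\cite{BDL12}. Two quantified variables suffice for this,
and $*$ is not needed~\cite{DD16}.
\item Demri, Lozes and Mansutti~\cite{DLM21} proved that the quantifier-free
logic with list segments $\SL(*,\wand,\ls)$ is undecidable. Their proof works
with four program variables. It also works when $\ls$ is replaced by the two
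predicates $\f{reach}(x,y)=2$ and $\f{reach}(x,y)=3$.
\end{itemize}
The last result has been carried over to modal separation logic~\cite{DF19}.
Decidability can be recovered by restricting the occurrences of reachability
predicates under the wand~\cite{Man18}, or by changing the way heaps are
composed~\cite{PZ21}.

The reduction of~\cite{DLM21} spends two program variables on each quantified
variable, and it requires their values to be isolated from the heap. Thus it
does not apply to two or three variables, and it does not tell which properties
of a given memory state are definable. It also relies on $*$, and the
decidability of $\SL(\wand,\ls)$ is left open in~\cite[Section~5]{DLM21}.

\paragraph{Our contribution.}
We settle these three points. First, we prove that $\SL(*,\wand,\rp)$ defines
exactly the arithmetical properties of memory states that are invariant under
isomorphism. This holds over every non-empty finite set of variables, with no
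auxiliary variable and no assumption on the heap. In particular, the logic is
as expressive as weak second-order logic. The same holds for
$\SL(*,\wand,\ls)$, except on the states where all variables are equal, on
which $\ls$ only says that the heap is empty
(Corollary~\ref{cor:complete}). It follows that satisfiability is equivalent to
true arithmetic with two variables and $\ls$, and with one variable and $\rp$.
Only paths of length exactly three are needed (Theorem~\ref{thm:undec}).

Second, we prove that $\SL(\wand,\ls)$ is \PS-complete
(Theorem~\ref{thm:pspace}). So the separating conjunction is necessary for
undecidability, unlike in the first-order case. Figure~\ref{fig:summary} gives
the resulting classification.

\begin{figure}[ht]
\centering
\begin{tabular}{l|c|c|c}
 & one variable & two or three variables & four or more variables\\ \hline
$\SL(*,\ls)$ & in \PS & in \PS~\cite{DLM21} & in \PS~\cite{DLM21}\\
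$\SL(\wand,\ls)$ & in \PS & \textbf{in PSpace} & \textbf{in PSpace}\\
$\SL(*,\wand,\ls)$ & in \PS~\cite{CYO01} & \textbf{undecidable}
  & undecidable~\cite{DLM21}\\
$\SL(*,\wand,\rp)$ & \textbf{undecidable} & \textbf{undecidable}
  & undecidable~\cite{DLM21}
\end{tabular}
\caption{The satisfiability problem. New results are in bold.}
\label{fig:summary}
\end{figure}

Several ideas come from earlier work. Storing a quantified location in the cell
of a program variable is due to~\cite{DLM21}, and so is recognising a small
pattern by the paths into which it can be extended. Comparing cardinalities by
adding a matching with the wand, and marking a location by a large number of
predecessors, go back to~\cite{BDL12} and were refined in~\cite{DD16}. Our way
of decoding numbers by sums of sets is in the spirit of~\cite{JO12}. The main
new step is to add, in a single extension, a heap whose size encodes the whole
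current memory state, and then to check this code with one pointer. The \PS\
upper bound follows the usual method of indistinguishability up to a
threshold~\cite{CYO01,Loz04,DLM21}. Our count of free segments resembles the
count of garbage chunks in~\cite{PZ21}, where heaps cannot be glued at unnamed
locations.

\section{Preliminaries}

\subsection{Separation logic with reachability predicates}

\emph{Locations} are natural numbers. A \emph{heap} $h$ is a finite partial
function on locations. We identify it with its set of \emph{cells}
$\ell\mapsto\ell'$, where $\ell$ is the \emph{source} and $\ell'$ the
\emph{target}, and we write $|h|$ for the number of cells. The locations in
$\dom(h)$ are \emph{allocated}. Two heaps are \emph{disjoint} if their domains
are, and their union is then written $h+h'$. A \emph{memory state} over a
finite set $X$ of variables is a pair $(s,h)$, where the \emph{store} $s$ maps
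$X$ to locations.

The formulae of $\SL(*,\wand)$ are built from $\emp$, $x=y$ and $x\pt y$ with
the Boolean connectives, $*$ and $\wand$. Other logics are named by listing
their separating connectives and their additional predicates. The state $(s,h)$
satisfies
\begin{center}
\begin{tabular}{ll}
$\emp$ & iff $h$ is empty;\\
$x=y$ & iff $s(x)=s(y)$;\\
$x\pt y$ & iff $h(s(x))=s(y)$;\\
$\rp(x,y)$ & iff $h^i(s(x))=s(y)$ for some $i\ge1$;\\
$\ls(x,y)$ & iff $h=\{\ell_0\mapsto\ell_1,\dots,\ell_{n-1}\mapsto\ell_n\}$
  for some $n\ge0$ and\\
 & \quad pairwise distinct $\ell_0,\dots,\ell_n$ with $\ell_0=s(x)$ and
  $\ell_n=s(y)$;\\
$\varphi*\psi$ & iff $h=h_1+h_2$ with $(s,h_1)\models\varphi$ and
  $(s,h_2)\models\psi$;\\
$\varphi\wand\psi$ & iff $(s,h+g)\models\psi$ for all $g$ disjoint from $h$
  with $(s,g)\models\varphi$.
\end{tabular}
\end{center}
The \emph{septraction} $\varphi\sept\psi:=\neg(\varphi\wand\neg\psi)$ says that
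$\psi$ holds after adding some heap that satisfies $\varphi$. The formulae
$\Diamond\varphi:=\top*\varphi$ and $\Box\varphi:=\neg\Diamond\neg\varphi$
quantify over subheaps. The formula $\alloc(x):=(x\pt x)\wand\bot$ says that
$s(x)$ is allocated. The formula $\size=k$, which says that $|h|=k$, is defined
as usual from $\emp$ and $*$, and $x\mapsto y$ stands for
$x\pt y\wedge\size=1$.

\subsection{Paths of fixed length}

As in~\cite{DLM21}, $\f{reach}(x,y)=k$ denotes
$\Diamond(\size=k\wedge\ls(x,y))$. For $k\in\{2,3\}$, the predicate
$\f{path}_k(x,y)$ holds iff
$h=\{\ell_0\mapsto\ell_1,\dots,\ell_{k-1}\mapsto\ell_k\}$, where $\ell_0=s(x)$,
$\ell_k=s(y)$, and $\ell_1,\dots,\ell_{k-1}$ are distinct locations outside
$\{s(x),s(y)\}$. We allow $s(x)=s(y)$, in which case $h$ is a cycle. We have
\begin{align}
\f{path}_3(x,y)&\equiv\size=3\wedge\rp(x,y)\wedge\neg(\neg\emp*\rp(x,y)),
\label{eq:reach}\\
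x\ne y\wedge\f{path}_3(x,y)&\equiv\size=3\wedge\ls(x,y)
\equiv\size=3\wedge(\f{reach}(x,y)=3).\label{eq:ls}
\end{align}

\subsection{Definability and decision problems}

Two states over $X$ are \emph{isomorphic}, written $(s,h)\cong(s',h')$, if a
permutation of the locations maps $s(z)$ to $s'(z)$ for all $z\in X$ and maps
the cells of $h$ onto those of $h'$. A \emph{property} over $X$ is a set of
states closed under isomorphism. States are finite objects, which we code by
natural numbers. A property is \emph{arithmetical} if its set of codes is
first-order definable in $(\N,+,\times)$. \emph{True arithmetic} is the
first-order theory of this structure.

\emph{Weak second-order logic} has the atoms $x=y$ and $x\pt y$, and quantifies
over locations and over finite relations on locations. Writing out the
semantics translates each of the above logics into weak second-order logic.
Coding finite relations by numbers translates the latter into arithmetic. So
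all these logics define only arithmetical properties, and their satisfiability
problems reduce to true arithmetic. The following results are used only to show
that ours are optimal.

\begin{proposition}\label{prop:known}
Satisfiability is in \PS\ for {\rm(I)} $\SL(*,\wand)$~\cite{CYO01},
{\rm(II)} its extension with one quantified variable~\cite{DGLM17}, and
{\rm(III)} $\SL(*,\ls)$~\cite{DLM21}.
\end{proposition}

\section{Expressive Completeness and Undecidability of $\SL(*,\wand,\ls)$}

Fix a finite set $X$ and variables $x,y\in X$, not necessarily distinct. Let
$\LL$ be $\SL(*,\wand)$ over $X$, extended with the atoms $\f{path}_3(x,y)$ and
$\f{path}_3(y,x)$. We show that $\LL$ defines every arithmetical property
over~$X$. Since no connective changes the store, we often omit it and write $x$
for $s(x)$. All the formulae below are correct for every store.

Sections~\ref{sec:local} and~\ref{sec:cursor} turn the cell of $x$ into a
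cursor that inspects the heap. Sections~\ref{sec:card} and~\ref{sec:arith} show
that self-loops form a counter on which any arithmetical test can be made.
Section~\ref{sec:measure} uses this counter to measure numbers of predecessors.
Section~\ref{sec:irregular} describes the states in which these numbers are all
different. Section~\ref{sec:main} reduces arbitrary states to these.

\subsection{Expressing the auxiliary predicates}\label{sec:local}

\begin{lemma}\label{lem:local}
There are formulae $\f{tox}$, $\f{loop}$, $\f{def}_2$ and $\f{def}_3$ in $\LL$
such that
\begin{enumerate}
\item[\rm(I)] $h\models\f{tox}$ iff $h=\{\ell\mapsto x\}$ for some $\ell\ne x$;
\item[\rm(II)] $h\models\f{loop}$ iff $h=\{\ell\mapsto\ell\}$ for some
$\ell\ne x$;
\item[\rm(III)] $h\models\f{def}_k$ iff $h^k(x)$ is defined, for
$k\in\{2,3\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a location \emph{plain} if it differs from $x$ and $y$. We write
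$\overline{\varphi}$ for the formula obtained from $\varphi$ by exchanging $x$
and $y$. Let
\begin{align*}
\f{cur}&:=\size=1\wedge\alloc(x),\\
\f{ext}&:=\top\sept\f{path}_3(x,y),\\
\f{tail}&:=\size=1\wedge\neg\alloc(x)\wedge\f{ext},\\
\f{last}&:=\f{tail}\wedge\bigl(\f{tail}\wand
  (\f{cur}\sept\Box((\f{cur}*\f{tail})\Rightarrow\f{ext}))\bigr).
\end{align*}
The formula $\f{tail}$ holds on two kinds of single cells. A \emph{middle} cell
is a cell $a\mapsto b$ with $a,b$ plain and distinct. A \emph{last} cell is a
cell $a\mapsto y$ with $a$ plain. Together with $x\mapsto u$, a middle cell
$a\mapsto b$ satisfies $\f{ext}$ iff $u=a$, and a last cell $a\mapsto y$
satisfies $\f{ext}$ iff $u$ is plain and $u\ne a$. Given two such cells with
distinct sources, some $u$ is therefore suitable for both iff they are not both
middle cells. Hence $\f{last}$ defines the last cells, and
$\overline{\f{last}}$ defines the cells $a\mapsto x$ with $a$ plain. We obtain
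(I) and (II) with
\begin{align*}
\f{tox}&:=\overline{\f{last}}\vee(x\ne y\wedge y\mapsto x),\\
\f{loop}&:=\bigl(\size=1\wedge\neg\alloc(x)\wedge\neg\alloc(y)\wedge
  \neg\f{tail}\wedge\neg\overline{\f{last}}\,\bigr)
  \vee(x\ne y\wedge y\mapsto y).
\end{align*}
The same analysis shows that
$\f{path}_2(x,y)\equiv
((\f{cur}\wedge\neg(x\pt x)\wedge\neg(x\pt y))*\f{last})\wedge\neg\f{ext}$.

For (III), let
\begin{align*}
\f{open}_k&:=\neg\Diamond\f{path}_k(x,y)\wedge
  (\top\sept\Diamond\f{path}_k(x,y)),\\
\f{def}_2&:=\alloc(x)\wedge\neg\f{open}_2\wedge(x\pt y\Rightarrow\alloc(y)),\\
\f{def}_3&:=\f{def}_2\wedge\neg\f{open}_3\wedge
  (\Diamond\f{path}_2(x,y)\Rightarrow\alloc(y))\wedge
  (x\pt y\Rightarrow\overline{\f{def}_2}).
\end{align*}
Suppose that $u=h(x)$ is defined. Then $\f{open}_2$ holds iff $u$ is plain and
unallocated. Indeed, if $u$ is allocated, the first two steps from $x$ are the
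same in all extensions of $h$. If $u$ is not plain, no extension contains a
$\f{path}_2(x,y)$. In the remaining case we can add $u\mapsto y$. It follows
that $\f{def}_2$ holds iff $u$ is allocated.

Suppose that $v=h(u)$ is defined too. In the same way, $\f{open}_3$ holds iff
$u$ and $v$ are plain and $v$ is unallocated. There are two other ways for $v$
to be unallocated: $u$ is plain and $v=y$, or $u=y\ne x$. They are handled by
the last two conjuncts of $\f{def}_3$.
\end{proof}

\subsection{Using a memory cell as a cursor}\label{sec:cursor}

\begin{definition}
A \emph{body} is a heap $g$ with $x\notin\dom(g)$. We write $g[u]$ for
$g+\{x\mapsto u\}$ and call $u$ its \emph{cursor}. Every heap $h$ is of the
form $g$ or $g[u]$ for a unique body $g$, the \emph{body of $h$}. A cell
$\ell\mapsto\ell'$ of the body is a \emph{loop} if $\ell=\ell'$ and a
\emph{link} otherwise. We write $\lambda(h)$ for the number of loops, $\nu(h)$
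for the number of links, and $h^-$ for $h$ without its loops. The
\emph{degree} $\deg(u)$ of a location is the number of links with target $u$.
A body $g$ is \emph{flat} if $\ran(g)\cap\dom(g)=\emptyset$, and \emph{closed}
if $\ran(g)\subseteq\dom(g)$.
\end{definition}

The cell with source $x$ is neither a loop nor a link, and a flat body has no
loop. The formula $\f{loops}:=\Box(\size=1\Rightarrow\f{loop})$ says that all
cells are loops. Let
\begin{align*}
\f{some}(\varphi)&:=\f{cur}\sept\varphi,&
\f{body}(\varphi)&:=(\emp\vee\f{cur})*(\neg\alloc(x)\wedge\varphi),\\
\f{every}(\varphi)&:=\neg\alloc(x)\wedge(\f{cur}\wand\varphi),&
\f{strip}(\varphi)&:=\f{loops}*(\neg\Diamond\f{loop}\wedge\varphi).
\end{align*}
The formulae on the left hold only on bodies $g$. They say that
$g[u]\models\varphi$ for some, respectively every, location $u$. The formulae
on the right evaluate $\varphi$ on the body of $h$ and on $h^-$.

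\begin{lemma}\label{lem:cursor}
There are formulae $\f{flat}$ and $\f{closed}$ in $\LL$ that define the flat
and the closed bodies. There are also formulae that fail on heaps without
cursor and have the following meaning on $g[u]$:
\begin{center}
\begin{tabular}{ll}
$\f{al}$ & $u\in\dom(g)$;\\
$\f{al}_2$ & $u\in\dom(g)$ and $g(u)\in\dom(g)$;\\
$\f{lp}$ & $g(u)=u$;\\
$\f{star}$ & all cells of $g$ are links with target $u$;\\
$\f{sib}$ & $u\in\dom(g)$ and all cells of $g$ are links with target $g(u)$;\\
$\f{deg}\ge k$ & $\deg(u)\ge k$, for each fixed $k$.
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}, we can take
\begin{align*}
\f{al}&:=\f{def}_2\wedge\neg(x\pt x),&
\f{flat}&:=\f{every}(\neg\f{al}_2),\\
\f{al}_2&:=\f{al}\wedge\f{def}_3\wedge
  \neg\Diamond((\f{cur}*\f{tox})\wedge\f{al}),&
\f{closed}&:=\f{every}(\f{al}\Rightarrow\f{al}_2),\\
\f{lp}&:=\Diamond((\f{cur}*\f{loop})\wedge\f{al}).
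\end{align*}
The last conjunct of $\f{al}_2$ excludes $g(u)=x$. Let $\f{star}$ be the
disjunction of
\[
x\pt x\wedge\f{body}(\Box(\size=1\Rightarrow\f{tox}))
\quad\text{and}\quad
\neg\f{al}\wedge\f{body}(\f{flat})\wedge
\bigl(\f{loop}\sept(\f{al}\wedge\f{body}(\f{closed}))\bigr).
\]
The first disjunct deals with the case $u=x$. In the second, the added loop
makes $\f{al}$ true, so it is $u\mapsto u$ and $u\ne x$. This disjunct thus
says that $u\notin\dom(g)\cup\{x\}$, that $g$ is flat, and that
$\ran(g)\subseteq\dom(g)\cup\{u\}$. Equivalently, $u\ne x$ and all cells of $g$
are links with target $u$. Finally, let
$\f{sib}:=\f{al}\wedge\f{body}(\f{some}(\f{star}))$, and let $\f{deg}\ge k$ be
$\Diamond(\f{star}\wedge\size=k+1)$.
\end{proof}

We write $\f{deg}=k$ for $\f{deg}\ge k\wedge\neg(\f{deg}\ge k+1)$.

\subsection{Comparing cardinalities}\label{sec:card}

\begin{lemma}\label{lem:bal}
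There is a formula $\f{bal}$ in $\LL$ such that $h\models\f{bal}$ iff
$\lambda(h)=\nu(h)$.
\end{lemma}

\begin{proof}
Call a loop-free body $g$ a \emph{spider} if each $u\in\dom(g)$ is of one of
two kinds: either $\deg(u)=0$ and $g(u)\in\dom(g)$, or $\deg(u)=1$ and
$g(u)\notin\dom(g)$. Then $g$ maps the locations of the first kind bijectively
to those of the second kind. So the cells of $g$ are partitioned into
\emph{legs} $\{a\mapsto b,\,b\mapsto c\}$. A flat body cannot contain a whole
leg. Therefore:
\begin{quote}
$(\dagger)$ If a spider with $n$ legs is the union of two disjoint flat bodies,
then each of them has exactly $n$ cells.
\end{quote}
Let
\begin{align*}
\f{sp}&:=\f{strip}\bigl(\f{every}(\f{al}\Rightarrow
 ((\f{deg}=0\wedge\f{al}_2)\vee(\f{deg}=1\wedge\neg\f{al}_2)))\bigr),\\
\f{match}&:=\f{sp}\wedge\f{closed}\wedge\f{every}(\f{lp}\Rightarrow\f{deg}=1),\\
\f{fl}&:=\f{strip}(\f{flat}),\\
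\f{bal}_0&:=\f{fl}\wedge\Bigl(\f{flat}\sept\bigl(\f{sp}\wedge
 (\f{flat}*(\f{fl}\wedge(\f{flat}\sept\f{match})))\bigr)\Bigr).
\end{align*}
The formula $\f{sp}$ defines the bodies $g$ such that $g^-$ is a spider. The
formula $\f{match}$ adds that each leg ends on a loop and that each loop is the
end of exactly one leg. It thus implies that there are as many legs as loops.

We claim that a body $g$ satisfies $\f{bal}_0$ iff $g^-$ is flat and
$\lambda(g)=\nu(g)$. The formula adds a flat body, removes one to reach some
body $g_1$, and adds a third. None of these steps affects the loops. By
$(\dagger)$, the first spider has $\nu(g)$ legs, and then $\nu(g_1)=\nu(g)$. By
$(\dagger)$ again, the second spider has $\nu(g_1)$ legs. By $\f{match}$, this
number is $\lambda(g)$.

Conversely, suppose that $g^-$ is flat, with links $a_i\mapsto b_i$, and that
the loops of $g$ are $\ell_i\mapsto\ell_i$, for $1\le i\le n$. Add the cells
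$c_i\mapsto a_i$, where the $c_i$ are distinct and fresh. Then remove $g^-$ and
add the cells $a_i\mapsto\ell_i$. These steps witness $\f{bal}_0$, which proves
the claim.

Every loop-free body $g$ is a union of three disjoint flat bodies. To see this,
consider the graph on $\dom(g)$ that joins $u$ to $g(u)$ when the latter is
allocated. Each of its non-empty subgraphs has at most as many edges as
vertices, and so has a vertex with at most two neighbours. The graph is
therefore $3$-colourable, and we group the cells by the colour of their source.
Since loops can be distributed freely among three parts, we can take
$\f{bal}:=\f{body}(\f{bal}_0*\f{bal}_0*\f{bal}_0)$.
\end{proof}

\subsection{Encoding numbers as cycles in the heap}\label{sec:arith}

From now on, whenever a formula is associated with an arithmetical set, it is
computable from a definition of that set. This is clear from each construction.

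\begin{lemma}\label{lem:num}
For every arithmetical $A\subseteq\N$, there is a formula $\f{num}_A$ in $\LL$
such that $h\models\f{num}_A$ iff $h$ consists of loops and $|h|\in A$.
\end{lemma}

\begin{proof}
A \emph{permutation} is a body that is a union of cycles of length at least
two. By finiteness, a loop-free body $g$ is a permutation iff
$\dom(g)\subseteq\ran(g)$. Permutations and single cycles are thus defined by
\begin{align*}
\f{perm}&:=\neg\Diamond\f{loop}\wedge\f{every}(\f{al}\Rightarrow\f{deg}\ge1),\\
\f{cycle}&:=\f{perm}\wedge\neg\emp\wedge
  \neg(\neg\emp*(\f{perm}\wedge\neg\emp)).
\end{align*}
Disjoint permutations share no location. So adding or removing a permutation
simply adds or removes whole cycles. Given a formula $\kappa$, a
\emph{$\kappa$-cycle} is a subheap that satisfies $\f{cycle}\wedge\kappa$. Let
\begin{align*}
\f{none}(\kappa)&:=\neg\Diamond(\f{cycle}\wedge\kappa),\\
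\f{only}(\kappa)&:=\f{perm}\wedge\f{none}(\neg\kappa),\\
\f{cells}(\kappa)&:=\f{only}(\neg\kappa)*
  (\f{bal}\wedge\f{strip}(\f{only}(\kappa))),\\
\f{count}(\kappa)&:=(\f{bal}*\f{none}(\kappa))\wedge
  \neg(\f{loop}*\f{bal}*\f{none}(\kappa)).
\end{align*}
Consider a permutation $\pi$ together with $n$ loops. This heap satisfies
$\f{cells}(\kappa)$ iff the $\kappa$-cycles of $\pi$ have $n$ cells in total.
It satisfies $\f{bal}*\f{none}(\kappa)$ iff all $\kappa$-cycles can be broken
by removing at most $n$ links, that is, iff there are at most $n$ of them.
Hence it satisfies $\f{count}(\kappa)$ iff there are exactly $n$ of them. If
$\theta$ and $\theta'$ are formulae of the form $\f{cells}(\cdot)$ or
$\f{count}(\cdot)$, then
\[
[\theta=\theta']:=\f{loops}\sept(\theta\wedge\theta')
\]
holds on $\pi$ iff the two corresponding quantities are equal.

Let $M(a,b,c)$ mean that $c=ab$ and that either $b=0$ or $a$ is even and
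positive. Then $c=ab$ iff $a=c=0$ or $M(a+a,b,c+c)$. So $A$ is defined by a
first-order formula $\psi_A(v_1)$ whose atoms have the form $v_i=v_j$,
$v_i+v_j=v_k$ with $i\ne j$, or $M(v_i,v_j,v_k)$.

A permutation with only odd cycles represents the valuation that maps $v_i$
($i\ge1$) to its number of cycles of length $2i+1$. Let $\kappa_i$ be
$\size=2i+1$. Let $\f{ev}:=\f{flat}*\f{flat}$, which holds on a cycle iff its
length is even. The translation $T$ commutes with the Boolean connectives, and
\begin{align*}
T(v_i=v_j)&:=[\f{count}(\kappa_i)=\f{count}(\kappa_j)],\\
T(v_i+v_j=v_k)&:=[\f{count}(\kappa_i\vee\kappa_j)=\f{count}(\kappa_k)],\\
T(\exists v_i\,\psi)&:=\f{only}(\kappa_i)*
  \bigl(\f{none}(\kappa_i)\wedge(\f{only}(\kappa_i)\sept T(\psi))\bigr),\\
T(M(v_i,v_j,v_k))&:=\f{only}(\f{ev})\sept
  \bigl([\f{count}(\f{ev})=\f{count}(\kappa_j)]\wedge{}\\
&\hspace{8em}[\f{cells}(\f{ev})=\f{count}(\kappa_k)]\wedge\neg\f{bad}_i\bigr),
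\end{align*}
where
\[
\f{bad}_i:=\f{only}(\f{ev})*
\bigl((\f{only}(\neg\f{ev})*(\f{cycle}\wedge\f{ev}))\wedge
\neg[\f{cells}(\f{ev})=\f{count}(\kappa_i)]\bigr).
\]
The clause for $\exists v_i$ removes all cycles of length $2i+1$ and adds any
number of new ones. The formula $\f{bad}_i$ removes all even cycles but one,
and says that the length of this one is not $v_i$. The clause for $M$ thus asks
for $v_j$ even cycles, each of length $v_i$, with $v_k$ cells in total. They
exist iff $M(v_i,v_j,v_k)$ holds. By induction, a permutation with only odd
cycles satisfies $T(\psi)$ iff its valuation satisfies $\psi$. We conclude with
\[
\f{num}_A:=\f{loops}\wedge\bigl(\f{only}(\kappa_1)\sept
(\f{count}(\kappa_1)\wedge\f{strip}(T(\psi_A)))\bigr).\qedhere
\]
\end{proof}

\subsection{Measuring degrees}\label{sec:measure}

We measure three quantities. Let $\mu_1(h)=\nu(h)$. If $h=g[u]$, let
$\mu_2(h)=\deg(u)$. Let $\mu_3(h)=\deg(g(u))$ if $u$ is the source of a link,
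and $\mu_3(h)=0$ otherwise. Adding or removing loops changes none of them.

\begin{lemma}\label{lem:measure}
Let $A\subseteq\N$, $R\subseteq\N^3$ and $D\subseteq\N^2$ be arithmetical. The
following conditions are expressible in $\LL$:
\begin{enumerate}
\item[\rm(I)] $\nu(h)\in A$;
\item[\rm(II)] $h$ has a cursor and $(\mu_1(h),\mu_2(h),\mu_3(h))\in R$;
\item[\rm(III)] for every $d$ with $(\nu(h),d)\in D$, some location has
degree $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statements about $\mu_2$ and $\mu_3$ refer to heaps with a cursor. Let
$\chi_1:=\top$, $\chi_2:=\f{star}$ and $\chi_3:=\f{sib}\vee\emp$. As $k$ ranges
over the subheaps of $h^-$ that satisfy $\chi_i$, the number $\nu(k)$ takes
exactly the values $0,\dots,\mu_i(h)$. Hence
\[
\f{ge}_i:=(\neg\Diamond\f{loop})*(\f{bal}\wedge\f{strip}(\chi_i))
\]
holds on $h$ iff $\mu_i(h)\ge\lambda(h)$.

We now store three numbers in one counter. Fix a computable bijection
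$t\mapsto(t_1,t_2,t_3)$ from $\N$ to $\N^3$ with $t_i\le t$, such as iterated
Cantor pairing. Put $c(t)=t^2+t$ and $K_i=\{c(t)-t_i: t\in\N\}$. The number
$c(t)-t_i$ lies in $[t^2,t^2+t]$, and these intervals are pairwise disjoint. So
$c(t)-t_i$ is the largest element of $K_i$ that is at most $c(t)$. In other
words, if from $c(t)$ loops we remove a number of loops that belongs to $K_i$,
the least possible remainder is $t_i$. When $\lambda(h)=c(t)$, the formula
\[
\f{is}_i:=(\f{num}_{K_i}*\f{ge}_i)\wedge
\neg\bigl(\f{num}_{K_i}*(\f{loop}\sept\f{ge}_i)\bigr)
\]
therefore says that $\mu_i(h)\ge t_i$ and not $\mu_i(h)\ge t_i+1$, that is,
$\mu_i(h)=t_i$.

For arithmetical $R\subseteq\N^3$, put $C_R=\{c(t):(t_1,t_2,t_3)\in R\}$ and
$\langle R\rangle\varphi:=\f{strip}(\f{num}_{C_R}\sept\varphi)$. This formula
replaces the loops by a counter that stores some triple of $R$, and then
evaluates $\varphi$. The three conditions are expressed by
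\begin{gather*}
\langle A\times\N^2\rangle\f{is}_1,\qquad
\alloc(x)\wedge\langle R\rangle(\f{is}_1\wedge\f{is}_2\wedge\f{is}_3),\\
\f{body}\bigl(\neg\langle D\times\N\rangle
(\f{is}_1\wedge\neg\f{some}(\f{is}_2))\bigr).\qedhere
\end{gather*}
\end{proof}

\subsection{Describing irregular memory states}\label{sec:irregular}

\begin{definition}
A location is \emph{marked} if its degree is positive. A state is
\emph{irregular} if distinct marked locations have distinct degrees, and the
values of the variables, the cursor (if any) and the sources of the loops are
all marked.
\end{definition}

\begin{lemma}\label{lem:irregular}
Let $(s_t,h_t)_{t\in\N}$ be a computable sequence of irregular states such that
the numbers $\nu(h_t)$ are pairwise distinct. For every arithmetical
$I\subseteq\N$, some formula of $\LL$ defines the states that are isomorphic to
$(s_t,h_t)$ for some $t\in I$.
\end{lemma}

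\begin{proof}
Let $(s,h)$ be a state with body $g$. The \emph{profile} of a location $u$
consists of the three numbers $\mu_i(g[u])$, the truth value of $g(u)=u$, and
the set $\{z\in X:s(z)=u\}$. For an arithmetical set $Q$ of profiles, there is
a formula $\f{prof}_Q$ saying that the cursor exists and has its profile in
$Q$. It is a finite disjunction over the last two components, which are tested
by $\f{lp}$ and $x\pt z$. The first three are tested by
Lemma~\ref{lem:measure}(II).

Consider the following conditions on $(s,h)$.
\begin{enumerate}
\item[(a)] $\nu(h)=\nu(h_t)$ for some $t\in I$. This $t$ is unique, and the
other conditions refer to it.
\item[(b)] Every positive degree that occurs in $h_t$ occurs in $h$.
\item[(c)] Every profile that occurs in $(s,h)$ occurs in $(s_t,h_t)$.
\item[(d)] Either neither $h$ nor $h_t$ has a cursor, or both have one and the
two have the same profile.
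\end{enumerate}
Conditions (a) and (b) are expressible by Lemma~\ref{lem:measure}(I) and (III).
The first component of a profile determines $t$. So (c) is expressed by
$\f{body}(\f{every}(\f{prof}_Q))$, where $Q$ collects the profiles that occur
anywhere in the sequence. Likewise, (d) says that either $\f{prof}_{Q'}$ holds,
where $Q'$ collects the profiles of the cursors in the sequence, or
$\neg\alloc(x)$ holds and $\nu(h)=\nu(h_r)$ for some $h_r$ without cursor.

A state isomorphic to $(s_t,h_t)$ with $t\in I$ satisfies (a)--(d). Conversely,
assume (a)--(d). The degrees of a heap add up to its number of links. By (a),
(b) and irregularity, the marked locations of $h$ have the same degrees as
those of $h_t$, each exactly once. Let $F$ be the degree-preserving bijection
between the two sets of marked locations. By (c), $F$ preserves profiles. By
(c) and (d), the values of $s$, the cursor of $h$ and the sources of its loops
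are marked, and $F$ maps them to their counterparts in $(s_t,h_t)$.

The target of a link is marked and is identified by its degree. Since $F$
preserves $\mu_3$, for marked $u$ and $v$ there is a link $u\mapsto v$ in $h$
iff there is a link $F(u)\mapsto F(v)$ in $h_t$. The remaining cells are links
with an unmarked source. Such a source occurs in no other cell and is not the
value of a variable. As degrees agree, $v$ and $F(v)$ are the targets of
equally many of these links. So $F$ extends to their sources, and then to an
isomorphism.
\end{proof}

\subsection{Expressive completeness and undecidability results}\label{sec:main}

It remains to make an arbitrary state irregular without losing information.

\begin{theorem}\label{thm:main}
Every arithmetical property $P$ over $X$ is defined by a formula of $\LL$,
which is computable from an arithmetical definition of $P$.
\end{theorem}

\begin{proof}
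Fix a computable enumeration $(s_t,h_t)_{t\in\N}$ of all states over $X$ in
which the entries $2j$ and $2j+1$ are equal for every $j$. By induction on $t$,
we define a body $b_t$ disjoint from $h_t$ and put $n_t=\nu(h_t+b_t)$. We start
from $n_{-1}=0$.

Let $a_1,\dots,a_m$ list the locations in $s_t(X)\cup\dom(h_t)\cup\ran(h_t)$,
and let $N=m^2+m+2n_{t-1}$. For each $i$, the heap $b_t$ has $im$ links from
fresh locations to $a_i$. Call all these fresh locations \emph{hubs} and number
them $c_1,\dots,c_J$. For each $j$, the heap $b_t$ also has $N+j$ links from
further fresh locations to $c_j$. It has no other cells. We need three facts.

\begin{enumerate}
\item[(F1)] \emph{The states $(s_t,b_t)$ and $(s_t,h_t+b_t)$ are irregular.}
In both, the degree of $a_i$ lies in $[im,\,im+m-1]$ and is less than $N$. The
degree of $c_j$ is $N+j$, and all other degrees are zero.
\item[(F2)] \emph{We have $2n_{t-1}<\nu(b_t)\le n_t$.} This follows from the
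choice of $N$.
\item[(F3)] \emph{If $b\subseteq h_t+b_t$ and $(s_t,b)\cong(s_t,b_t)$, then
$b=b_t$.} Indeed, $b$ has $J$ locations of degree greater than $N$, which must
be the hubs. Their degrees in $b$ add up to $\sum_j(N+j)$, so $b$ contains all
links into the hubs. They are allocated in $b$, so $b$ contains all links out
of the hubs. Thus $b_t\subseteq b$, and the two heaps have the same size.
\end{enumerate}

For $e\in\{0,1\}$, let $I_e$ be the set of $t\equiv e\pmod 2$ with
$(s_t,h_t)\in P$. Let $Z_e$ be the union of the intervals $(n_{t-1},n_t]$ over
all $t\equiv e\pmod 2$. By (F2), $Z_0$ and $Z_1$ are disjoint. By (F1) and
(F2), Lemma~\ref{lem:irregular} applies to the sequences $(s_t,b_t)$ and
$(s_t,h_t+b_t)$. It gives a formula $\f{added}$ that defines the states
isomorphic to some $(s_t,b_t)$, and formulae $\f{whole}_e$ that define the
states isomorphic to some $(s_t,h_t+b_t)$ with $t\in I_e$.
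Lemma~\ref{lem:measure}(I) gives formulae $\f{out}_e$ that express
$\nu(h)\notin Z_e$. We claim that $P$ is defined by
\[
\bigvee_{e\in\{0,1\}}\bigl(\f{out}_e\wedge(\f{added}\sept\f{whole}_e)\bigr).
\]

Let $(s,h)\in P$. Choose $e$ with $\nu(h)\notin Z_e$, and then
$t\equiv e\pmod 2$ with $(s_t,h_t)=(s,h)$. We have $t\in I_e$, and $b_t$
witnesses the septraction.

Conversely, suppose that $\nu(h)\notin Z_e$ and that $b$ witnesses the
septraction. So $(s,b)\cong(s_r,b_r)$ for some $r$, and
$(s,h+b)\cong(s_t,h_t+b_t)$ for some $t\in I_e$. Then
$\nu(h)=n_t-\nu(b_r)\ge0$, which gives $r\le t$ by (F2). If $r<t$, then
$\nu(b_r)\le n_{t-1}$, and hence
\[
n_{t-1}<n_t-n_{t-1}\le\nu(h)\le n_t .
\]
This contradicts $\nu(h)\notin Z_e$. So $r=t$. By (F3), an isomorphism from
$(s,h+b)$ to $(s_t,h_t+b_t)$ maps $b$ onto $b_t$, and therefore maps $h$ onto
$h_t$. Since $(s_t,h_t)\in P$, we get $(s,h)\in P$.
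\end{proof}

\begin{corollary}\label{cor:complete}
Let $X$ be a non-empty finite set of variables.
\begin{enumerate}
\item[\rm(I)] A property over $X$ is definable by a formula of
$\SL(*,\wand,\rp)$ with variables in $X$ iff it is definable in weak
second-order logic, iff it is arithmetical.
\item[\rm(II)] The same holds for $\SL(*,\wand,\ls)$ and for
$\SL(*,\wand,\f{reach}(\cdot,\cdot)=3)$, on the states whose store is not
constant on $X$.
\end{enumerate}
All the translations are effective.
\end{corollary}

\begin{proof}
It remains to define a given arithmetical property $P$. For (I), apply
Theorem~\ref{thm:main} and~\eqref{eq:reach}. For (II), apply the theorem to
each pair of distinct variables $x,y\in X$, and replace the $\f{path}_3$ atoms
according to~\eqref{eq:ls}. The resulting formula $\varphi_{x,y}$ defines $P$
on the states with $s(x)\ne s(y)$. Take the disjunction of the formulae
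$x\ne y\wedge\varphi_{x,y}$.
\end{proof}

The restriction in (II) is unavoidable, since on a constant store every $\ls$
atom is equivalent to $\emp$. We can now state the undecidability results.

\begin{theorem}\label{thm:undec}
Satisfiability is many-one equivalent to true arithmetic, and hence
undecidable, for each of the following logics:
\begin{enumerate}
\item[\rm(I)] $\SL(*,\wand,\ls)$ with two variables;
\item[\rm(II)] $\SL(*,\wand,\f{reach}(\cdot,\cdot)=3)$ with two variables;
\item[\rm(III)] $\SL(*,\wand,\rp)$ with one variable;
\item[\rm(IV)] $\SL(*,\wand,\f{path}_3)$ with one variable.
\end{enumerate}
\end{theorem}

\begin{proof}
A sentence $\sigma$ of arithmetic defines the property that contains all states
if $\sigma$ is true, and none otherwise. Theorem~\ref{thm:main} with $X=\{x\}$
turns $\sigma$ into a formula that is satisfiable iff $\sigma$ is true. This
proves hardness for (IV), and for (III) by~\eqref{eq:reach}. For (I) and (II),
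take $X=\{x,y\}$ and use the formula $x\ne y\wedge\varphi_{x,y}$ from the
previous proof. The converse reductions were noted in Section~2.
\end{proof}

The numbers in this theorem are optimal. With one variable,
$\ls(x,x)\equiv\emp$, so Proposition~\ref{prop:known}(I) applies. The predicate
$\f{path}_2$ is definable with one quantified variable, so
$\SL(*,\wand,\f{path}_2)$ is decidable by Proposition~\ref{prop:known}(II).

\section{A Decision Procedure in \PS\ for $\SL(\wand,\ls)$}

We now show that the separating conjunction cannot be dropped from
Theorem~\ref{thm:undec}(I), however many variables are allowed. Without $*$, a
heap can only grow. Once it contains a cycle or two cells with the same target,
no extension of it satisfies an $\ls$ atom. Only unions of paths therefore need
a precise analysis.

\subsection{An indistinguishability relation}

Fix a store $s$ over $q\ge1$ variables. The locations in the range of $s$ are
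\emph{named}, and the others are \emph{anonymous}. A heap is \emph{linear} if
it is injective and has no cycle of any length $\ge1$. It is then a union of
paths that share no location. Cutting these paths at the named locations yields
the \emph{segments} of the heap. They are the maximal non-empty paths with
anonymous interior.

A segment is \emph{free} if both its endpoints are anonymous, and $\fr(h)$ is
the number of free segments. A named location starts at most one segment and
ends at most one. So at most $2q$ segments are not free. The \emph{skeleton} of
$h$ is the set of their pairs (start, end), with every anonymous endpoint
replaced by a symbol $\bullet$. Distinct segments give distinct pairs.

\begin{definition}
For $\alpha\ge1$, we write $h\approx_\alpha h'$ if
\begin{enumerate}
\item[(A1)] $h$ and $h'$ allocate the same named locations, and have the same
cells with named source and named target;
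\item[(A2)] $\min(|h|,\alpha)=\min(|h'|,\alpha)$;
\item[(A3)] either neither heap is linear, or both are linear, they have the
same skeleton, and $\min(\fr(h),\alpha)=\min(\fr(h'),\alpha)$.
\end{enumerate}
\end{definition}

These are equivalence relations, and they become finer as $\alpha$ grows.

\begin{lemma}\label{lem:wand}
Let $\alpha,\beta\ge1$ and $\gamma=\alpha+\beta+2q$. If $h\approx_\gamma h'$
and $g$ is disjoint from $h$, then there is $g'$ disjoint from $h'$ such that
$g\approx_\alpha g'$ and $h+g\approx_\beta h'+g'$.
\end{lemma}

\begin{proof}
A \emph{copy} of $g$ is its image under a permutation of the anonymous
locations. If $g'$ is a copy of $g$ disjoint from $h'$, then
$g\approx_\alpha g'$, and $h+g$ and $h'+g'$ satisfy (A1) and (A2) for $\beta$.
Only (A3) is then left to check. We use the following transfer principle.
\begin{quote}
(T) Let $k,k',g$ be linear heaps, with $g$ disjoint from $k$ and $k+g$
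injective. Suppose that $k$ and $k'$ have the same skeleton and
$\fr(k)=\fr(k')$. Then there is a copy $g'$ of $g$, disjoint from $k'$, such
that $k+g$ and $k'+g'$ satisfy (A3) for every threshold.
\end{quote}
To prove (T), match the segments of $k$ with those of $k'$, respecting named
endpoints. This matches their anonymous endpoints too. By disjointness and
injectivity, no cell of $g$ touches the interior of a segment of $k$. Rename
the endpoints that occur in $g$ according to the matching, and send the other
anonymous locations of $g$ to fresh ones. Up to renaming, $k'+g'$ then differs
from $k+g$ only by the lengths of the segments of $k$. This proves (T).

\medskip\noindent\textbf{Case 1: $h+g$ is linear.}
If $\fr(h)=\fr(h')$, apply (T). Otherwise both numbers are at least $\gamma$.
We show how to modify $h$ and $g$ so that $\fr(h)$ increases by one, or
decreases by one if $\fr(h)>\gamma$. The modification preserves the classes of
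$h$, $g$ and $h+g$ for $\approx_\gamma$, $\approx_\alpha$ and $\approx_\beta$
respectively. We repeat it until $\fr(h)=\fr(h')$, and then apply (T).

Each segment of $h+g$ is a concatenation of segments taken alternately from $h$
and $g$. Let $N$ be the number of segments of $h+g$ that contain a free segment
of $h$.
\begin{itemize}
\item Suppose that $N>\beta+2q$. Then more than $\beta$ of these $N$ segments
are free. To increase $\fr(h)$, add to $h$ a cell between two fresh locations.
To decrease it, delete a free segment of $h$ that lies in a free segment of
$h+g$. In both cases $g$ is unchanged, and $\fr(h+g)$ remains at least $\beta$.
\item Suppose that $N\le\beta+2q$. Within a segment of $h+g$, two successive
free segments of $h$ are joined by one free segment of $g$, which we call a
\emph{bridge}. There are $\fr(h)-N\ge\alpha$ bridges, and more than $\alpha$ if
$\fr(h)>\gamma$. To increase $\fr(h)$, replace a bridge by a path of three
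cells with fresh interior, and give these cells to $g$, $h$ and $g$ in this
order. To decrease $\fr(h)$, move a bridge from $g$ to $h$. In both cases
$\fr(h+g)$ is unchanged, and $\fr(g)\ge\alpha$ before and after.
\end{itemize}
These modifications involve only cells between anonymous locations, and they
preserve linearity and the three skeletons. So (A1) and (A3) are preserved.
For (A2), note that $|h+g|\ge|h|\ge\fr(h)\ge\gamma$ throughout, and that
$|g|\ge\fr(g)\ge\alpha$ before and after any change to $g$.

\medskip\noindent\textbf{Case 2: $h+g$ is not linear.}
It suffices to find a copy $g'$ of $g$, disjoint from $h'$, such that $h'+g'$
is not linear. If $h$ or $g$ is not linear, take a copy whose anonymous
locations are fresh. So assume that $h$, $h'$ and $g$ are linear. The same copy
works if $h$ and $g$ have a common named target, because the skeleton
determines the named targets. Assume that they have none.

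An \emph{exit} of a heap is an anonymous target that is not allocated. By (A3),
$h$ has an exit iff $h'$ has one. Moreover, $h$ has an anonymous target iff
$h'$ has one. Indeed, both heaps have the same number $p\le q$ of named
targets, and $|h|>p$ iff $|h'|>p$ by (A2).

Suppose that one of $h,g$ has an exit and the other has an anonymous target.
Then the same holds for $h',g$. Take a copy of $g$ in which these two locations
coincide and all other anonymous locations are fresh. It is disjoint from $h'$,
since an exit is unallocated, and the union is not injective.

Otherwise $h+g$ is injective, because a common anonymous target would be an
exit of $h$ or of $g$. So $h+g$ has a cycle. This cycle uses no cell of a free
segment of $h$. Indeed, if $h$ has a free segment, then it has an exit, so $g$
has no anonymous target, and the start of that segment has no predecessor in
$h+g$. Let $k$ and $k'$ be $h$ and $h'$ without their free segments. Apply (T),
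choosing the fresh locations outside $h'$. The copy $g'$ is disjoint from $h'$,
and $k'+g'$ is not linear. Hence $h'+g'$ is not linear.
\end{proof}

Define $w(\varphi)=1$ for atomic $\varphi$, $w(\neg\varphi)=w(\varphi)$,
$w(\varphi\wedge\psi)=\max(w(\varphi),w(\psi))$ and
$w(\varphi\wand\psi)=w(\varphi)+w(\psi)+2q$. Then $w(\varphi)\le2q|\varphi|$,
where $|\varphi|$ is the size of the syntax tree.

\begin{lemma}\label{lem:invariance}
Let $\varphi$ be a formula of $\SL(\wand,\ls)$ over the $q$ variables. If
$h\approx_{w(\varphi)}h'$, then $h\models\varphi$ iff $h'\models\varphi$.
\end{lemma}

\begin{proof}
The proof is by induction on $\varphi$. Equalities do not depend on the heap.
The atoms $x\pt y$ and $\emp$ are preserved by (A1) and (A2), and so is
$\ls(x,y)$ when $s(x)=s(y)$. When $s(x)\ne s(y)$, the atom $\ls(x,y)$ holds iff
the heap is linear, has no free segment, and has a skeleton without $\bullet$
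that forms a single path from $s(x)$ to $s(y)$. This is preserved by (A3). The
Boolean cases are immediate. The case of $\wand$ follows from
Lemma~\ref{lem:wand} and the symmetry of $\approx_\gamma$.
\end{proof}

\subsection{Small heaps and complexity}

\begin{lemma}\label{lem:small}
Let $\delta\ge2$ and let $g$ be disjoint from $h$. There is $g'$ disjoint from
$h$ such that $g\approx_\delta g'$, $h+g\approx_\delta h+g'$ and
$|g'|\le\delta(4|h|+2q+\delta)$. It is computable in polynomial time.
\end{lemma}

\begin{proof}
Suppose that $g$ is not linear. If $|g|\le q+\delta$, take $g'=g$. Otherwise,
keep the cells with a named source, and replace the others by $\delta$ cells
$\ell\mapsto\ell$ at fresh locations.

Suppose that $g$ is linear. Let $W$ be the set of locations that are named or
occur in $h$, so that $|W|\le2|h|+q$. Cut the paths of $g$ into pieces at the
locations of $W$. At most $2|W|$ pieces have an endpoint in $W$. The other
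pieces are free segments of $g$ and connected components of $h+g$. If there are
more than $\delta$ of the latter, keep only $\delta$ of them. Then shorten each
piece that is longer than $\delta$ to length $\delta$, keeping its endpoints.
For both $g$ and $h+g$, this preserves (A3), and it preserves (A1) because
$\delta\ge2$. If anything has changed, at least $\delta$ cells remain, which
gives (A2).
\end{proof}

\begin{theorem}\label{thm:pspace}
The satisfiability problem for $\SL(\wand,\ls)$ is \PS-complete.
\end{theorem}

\begin{proof}
Let $\varphi$ be a formula over $q\ge1$ variables. Put $\delta=2q|\varphi|$ and
$p=\delta(2q+\delta)$. By Lemma~\ref{lem:invariance}, $\approx_\delta$
preserves all subformulae of $\varphi$. By Lemma~\ref{lem:small} with empty
$h$, any heap can be replaced in polynomial time by an equivalent one with at
most $p$ cells.

We enumerate, up to isomorphism, the states with at most $p$ cells, and
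evaluate $\varphi$ recursively on each. To evaluate $\psi_1\wand\psi_2$ on $h$,
we first replace $h$ by an equivalent heap with at most $p$ cells. We then
enumerate the heaps $g$ disjoint from $h$ with at most $\delta(4p+2q+\delta)$
cells, up to renaming of the anonymous locations that do not occur in $h$. For
each of them, we evaluate $\psi_1$ on $g$ and $\psi_2$ on $h+g$. This is
correct by Lemma~\ref{lem:small}. The recursion has depth at most $|\varphi|$,
and each call stores heaps of polynomial size.

For hardness we adapt the reduction of~\cite{CYO01}. Take a closed prenex
quantified Boolean formula in which each of $p_1,\dots,p_n$ is quantified once,
with $\exists$ written as $\neg\forall\neg$. Replace $p_i$ by $\alloc(x_i)$,
and replace $\forall p_i\,\psi$ by
$(\bigwedge_{j\ne i}\neg\alloc(x_j))\wand\psi$. Conjoin the result with
$\emp\wedge\bigwedge_{i<j}x_i\ne x_j$. When the wand for $p_i$ is evaluated,
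$x_i$ is unallocated. The added heap may or may not allocate $x_i$, and it
allocates no other variable. So the resulting formula is satisfiable iff the
quantified Boolean formula is true.
\end{proof}

Together with Theorem~\ref{thm:undec} and Proposition~\ref{prop:known}, this
completes the classification.

\begin{corollary}
Let $C\subseteq\{*,\wand\}$ and $k\in\N\cup\{\infty\}$. Satisfiability for
$\SL(C,\ls)$ with at most $k$ variables is equivalent to true arithmetic if
$C=\{*,\wand\}$ and $k\ge2$. In all other cases it is in \PS.
\end{corollary}

\section{Conclusion}

With both separating connectives, a predicate for paths of length three gives
quantifier-free separation logic the full power of weak second-order logic,
without auxiliary variables. This yields undecidability with two variables for
$\ls$ and with one variable for $\rp$. For $\ls$, removing one of the two
variables or either connective brings the problem down to \PS.

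The proof of Theorem~\ref{thm:pspace} uses the fact that $\ls$ describes the
whole heap, so it does not cover $\SL(\wand,\rp)$. Our encodings use negation
freely, so they do not address the other question raised in~\cite{DLM21}, the
decidability of the positive fragment of $\SL(*,\sept,\ls)$ from~\cite{TBR14}.

\end{document}
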